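\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Mp}{M_{\mathrm{pr}}}
\newcommand{\hG}{\widehat G}
\newcommand{\ds}{\partial/\partial s}
\setlist[enumerate]{label={\rm(\alph*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Proper actions determined by a vector field]{Proper actions that are topologically determined by a vector field}
\author{Claude}
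\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Turiel and Viruel proved that a finite group $G$ of diffeomorphisms of a connected manifold of dimension $\geq2$ is determined by a vector field: the homeomorphisms commuting with its flow form the group $G\times\RR$. Here the same is proved for every proper Lie group action with a free point and an orbit space of dimension $\geq 2$. Without a free point, one invariant vector field determines the action if and only if all of them together do.

Moreover, a finite group of homeomorphisms of a connected topological manifold of dimension $\geq2$ is determined by a continuous flow whenever its set of locally linear points is connected, for instance if it preserves an orientation. In dimension three this condition is necessary, and in every dimension $\geq3$ some involution is determined by no flow.
\end{abstract}

\maketitle

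\section{Introduction}\label{sec-1}

A flow always commutes with itself, so the interesting part of its centralizer is what remains after the flow has been factored out. The inverse problem asks which transformation groups arise in this way. Let $\Aut_0(\Phi)$ be the group of homeomorphisms that commute with a continuous flow $\Phi$. One says that $\Phi$ \emph{determines} a transformation group $G$ if $\Phi$ is $G$-invariant and
\[
G\times\RR\longrightarrow\Aut_0(\Phi),\qquad (g,t)\longmapsto g\circ\Phi_t,
\]
is an isomorphism. The same words, and the notation $\Aut_0(X)$, apply to a complete vector field $X$ through its flow.

The problem has been studied by Turiel and Viruel. With diffeomorphisms in place of homeomorphisms, they solved it for finite groups \cite{TV1} and for non-transitive torus actions \cite{TV2}. In \cite{TV3} they showed that a finite group of diffeomorphisms of a connected manifold of dimension $\geq2$ is determined by a vector field in the stronger sense above. Later they proved that a compact connected Lie group acting with a \emph{free point} (a point with trivial isotropy) is the group of diffeomorphisms preserving \emph{two} vector fields, and they gave actions without free points for which no family of vector fields suffices \cite{TV4}.

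Here we decide which proper actions of cohomogeneity $\geq2$ are determined by \emph{one} vector field, among all homeomorphisms. Let $\hG\supset G$ be the group of homeomorphisms that commute with the flows of all complete $G$-invariant vector fields; it is described explicitly in Lemma \ref{lem-hat}. Thus $\hG=G$ means that $G$ is the group of continuous automorphisms of some family of complete vector fields.

\begin{theorem}\label{mainth}
Let a Lie group $G$ act smoothly, properly and effectively on a connected manifold $M$, with $\dim M/G\geq2$. Then $G$ is determined by a complete smooth vector field if and only if $\hG=G$. This is always the case if the action has a free point.
\end{theorem}

The group need be neither compact nor connected. An effective proper action of a discrete or abelian group has a free point, so the main theorem of \cite{TV3} is the case where $G$ is finite.

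\begin{corollary}\label{mainco}
Every Lie group $G$ is isomorphic to the quotient of $\Aut_0(X)$ by the flow, for some complete vector field $X$ on a connected manifold of dimension $\dim G+2$.
\end{corollary}

For finite groups of homeomorphisms, \cite{TV3} treats smoothable actions, free actions on compact $4$-manifolds, and actions that are smooth on a suitable dense open set. It is natural to expect that no hypothesis is needed. That is false, but only reflections can cause a failure. An action of a discrete group is \emph{locally linear at} $x$ if $x$ has an open neighborhood which is $G_x$-equivariantly homeomorphic to a linear representation of $G_x$, with $x$ as origin.

\begin{theorem}\label{topth}
Let a countable group $G$ act effectively and properly discontinuously by homeomorphisms on a connected topological manifold $E$ of dimension $m\geq2$. Let $\Lambda$ be the set of points where the action is locally linear.
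\begin{enumerate}
\item If $\Lambda$ is connected, then $G$ is determined by a continuous flow. In particular this holds if no involution in $G$ reverses the local orientation at one of its fixed points.
\item If $m\leq3$ and $G$ is determined by a continuous flow, then $\Lambda$ is connected.
\item For every $m\geq3$ there is an involution of a closed connected $m$-manifold that generates a group determined by no continuous flow.
\end{enumerate}
\end{theorem}

\begin{remark}
The hypothesis $\dim M/G\geq2$ cannot be dropped (Example \ref{ex-one}). We do not classify the actions of cohomogeneity one, and the results of \cite{TV2,TV4} in cohomogeneity $\leq1$ are not contained in ours. Nor do we give a necessary and sufficient condition in Theorem \ref{topth} when $m\geq4$.
\end{remark}

Several devices are borrowed from \cite{TV1,TV3}: starting from a Morse function, replacing its extrema by cycles through a singular point, labelling trajectories by chains of rivets, slowing down a vector field in order to extend it, and the injectivity argument of Lemma \ref{lem-wall}. To these we add flow boxes along the singular strata, a generic twist along the orbits that takes the place of a second vector field, and the dichotomy of Section \ref{sec-4}.

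\medskip
\noindent\textbf{Terminology:} Manifolds and Lie groups are second countable. Manifolds have no boundary unless the contrary is stated, and smooth means $C^\infty$. Groups have \emph{orbits} and flows have \emph{trajectories}. For proper actions we refer to \cite{Pa} and \cite[Chapter 2]{DK}, and for Differential Topology to \cite{Hi}.

\section{Some preliminary notions}\label{sec-2}

In Sections \ref{sec-2}--\ref{sec-4} the action is as in Theorem \ref{mainth}, and $d=\dim M/G\geq2$. With a view to Theorem \ref{topth}, in Sections \ref{sec-2} and \ref{sec-3} we let $M$ be a dense invariant open subset of a topological manifold $E$ on which $G$ acts continuously and properly. For Theorem \ref{mainth} take $E=M$.

There is an invariant Riemannian metric on $M$, so only $e\in G$ acts as the identity on a non-empty open set. Every $y\in M$ has a \emph{tube}: an invariant open neighborhood $G\times_KV$, where $K=G_y$ is compact and acts orthogonally on the \emph{slice} $V$, and $y$ is the origin of $V$. The space $M/G$ is partitioned by orbit type into a locally finite family of connected manifolds, the \emph{strata}. In a tube, the stratum of $y$ corresponds to the fixed subspace $V^K$. An orbit is \emph{isolated} if it is a whole stratum; in a tube only the central orbit can be isolated. One stratum $B$ is open and dense, and has dimension $d$. Its preimage $\Mp$ is the set of \emph{principal} points, and $\pi\colon\Mp\to B$ is a fibre bundle.

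The \emph{sheet} of $x\in\Mp$ is the component through $x$ of the set $\{y\in\Mp: G_y=G_x\}$. The group $G$ permutes the sheets transitively. Fix a sheet $P$, let $H$ be the isotropy group of its points, and let $N\subset G$ be the stabilizer of $P$. Then $\Mp=G\times_NP$, and $\pi\colon P\to B$ is a principal bundle with group $W=N/H$. The invariant vector fields on $\Mp$ are tangent to the sheets, and correspond by restriction to the $W$-invariant vector fields on $P$. In a slice, the open ray through a principal point lies in one sheet. Hence every point of $M$ is adherent to some sheet.

\begin{lemma}\label{lem-hat}
A homeomorphism $f$ of $M$ belongs to $\hG$ if and only if it coincides on each sheet with some element of $G$.
\end{lemma}

\begin{proof}
Invariant flows preserve each sheet and $\Mp$ is dense, so the condition is sufficient. Let $f\in\hG$ and $x\in\Mp$. An invariant vector field supported over a compact subset of $B$ is complete. If $f(x)\notin Gx$, some such field vanishes at $f(x)$ but not at $x$, which is impossible. So $f(x)=gx$ for some $g\in G$. These fields span the tangent spaces of the sheet of $x$, hence the compositions of their flows are transitive on it. Therefore $f=g$ on that sheet.
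\end{proof}

Suppose that there is a free point, so that the sheets are the components of the set of free points. A \emph{wall point} is a point $y$ whose isotropy group is $\{e,r\}$, with $r$ acting on the slice as the reflection in a hyperplane. Its orbit is not isolated, because $d\geq2$. The sheets containing the two open half-spaces of the slice are called \emph{adjacent}.

\begin{lemma}\label{lem-wall}
Assume that there is a free point. Then any two sheets are joined by a finite sequence of sheets, each adjacent to the next. An injective continuous map $f\colon M\to E$ that coincides on each sheet with some element of $G$ is the restriction of an element of $G$.
\end{lemma}

\begin{proof}
Isotropy groups act faithfully on slices, since slices contain free points. So the points that are neither free nor wall points form a closed, locally finite union of submanifolds of codimension $\geq2$. Its complement is connected, which gives the first assertion.

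Let $f=g_\pm$ on the two half-spaces at a wall point $y$. Then $g_+y=g_-y$, so $g_-=g_+$ or $g_-=g_+r$. In the second case $f(rv)=f(v)$ for $v$ in the positive half-space, against injectivity. So the same element of $G$ serves for all sheets.
\end{proof}

\begin{lemma}\label{lem-slow}
Let $Y$ be an invariant vector field on an invariant open set $\Omega\subset M$. There is an invariant function $\varphi\colon\Omega\to(0,\infty)$ such that $X=\varphi Y$, extended by zero, is smooth and complete on $M$, and its flow $\Phi$, extended by the identity, is a continuous flow on $E$.
\end{lemma}

\begin{proof}
Fix an invariant distance $\rho$ on $E$ \cite[Theorem 4.3.4]{Pa}. Call $A\subset M$ \emph{small} if it has compact closure in $M$ and $\diam_\rho A\leq\rho(A,E-M)$, where $\rho(A,\emptyset)=\infty$. Let $\delta(x)$ be the supremum of the $r\leq1$ for which the Riemannian ball of center $x$ and radius $r$ is small. Subsets of small sets are small, so $\delta$ is positive, invariant and $1$-Lipschitz.

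Take invariant smooth functions $\chi_k\geq0$ with no common zero in $\Omega$, whose supports lie in $\Omega$ and are compact modulo $G$. If the numbers $\varepsilon_k>0$ decrease fast enough, then $\varphi=\sum\varepsilon_k\chi_k$ and $X=\sum\varepsilon_k\chi_kY$ converge in the $C^\infty$ topology on compact subsets of $M$, and $|X|\leq\delta/4$. For $|t|\leq1$, the integral curve through $x$ then stays in the ball of radius $\delta(x)/2$. Hence $X$ is complete and $\rho(\Phi_t(x),x)\leq\rho(x,E-M)$ for $|t|\leq1$. This gives continuity at the points of $E-M$.
\end{proof}

Finally, we adapt some notions of \cite{TV3} to a continuous flow on $E$. A \emph{rivet} is a stationary point to which exactly one non-stationary trajectory converges as $t\to+\infty$. A \emph{chain of order $n$ ending with} $\gamma_0$ is a sequence of non-stationary trajectories $\gamma_n,\dots,\gamma_0$ such that, for $1\leq k\leq n$, the trajectory $\gamma_k$ converges forward to a rivet to which $\gamma_{k-1}$ converges backward. The \emph{depth} of $\gamma_0$ is the supremum of these orders. A trajectory is \emph{winding} if its $\omega$-limit contains a non-stationary point. All these notions are preserved by the continuous automorphisms of the flow.

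\section{The case with a free point}\label{sec-3}

The construction in this section applies to every action; a free point is used only in Theorem \ref{th-free}.

\begin{proposition}\label{pro-main}
There is a complete invariant vector field $X$ on $M$ whose flow $\Phi$ extends by the identity to a continuous flow on $E$ and has the following properties.
\begin{enumerate}
\item For the induced flow $\overline\Phi$ on $B$ and some $b_1\in B$, the map $t\mapsto\overline\Phi_t(b_1)$ is a topological embedding of $\RR$.
\item For each $f\in\Aut_0(\Phi)\subset\Homeo(E)$ and each sheet $P'$, there are $g\in G$ and a unique real number $t=t(P')$ such that $f=g\circ\Phi_t$ on $P'$.
\item If the closures of two sheets $P',P''$ share a point of $M$ whose orbit is not isolated, then $t(P')=t(P'')$.
\end{enumerate}
\end{proposition}

The proof has four steps. We construct a vector field $Z$ on $B$ with attracting cycles, label a dense family of its trajectories, and lift $Z$ so that the lifts of these trajectories accumulate on whole components of fibres. Then we slow the lift down and determine its automorphisms.

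\subsection{The gradient-like vector field}
Choose one orbit in each stratum of positive dimension other than $B$. These orbits form a closed discrete subset of $M/G$, so they have a locally finite family of disjoint tubes. We write the tubes as $G\times_{K_j}(V_j\times\RR)$, $j=1,2,\dots$, where $K_j$ acts trivially on the last factor, whose coordinate is $s$. Both $s$ and $\ds$ are invariant. Define the \emph{boxes}
\[
D_j(r)=G\times_{K_j}\{(v,s):|v|<r,\ |s|<r\},\qquad D(r)=\textstyle\bigcup_jD_j(r).
\]
Replacing $<$ by $\leq$ gives their closures $\overline D_j(r)$ and $\overline D(r)$. For an invariant set $A$ write $A^*=\pi(A\cap\Mp)$. The part of $B$ covered by the $j$-th tube is a product $\Sigma_j\times\RR$.

Let $\psi\colon B\to[0,\infty)$ be smooth and proper, and put
\[
\mu_j(\sigma,s)=\psi(\sigma,0)+j+3-s\quad\text{on }\overline D_j(3)^*.
\]
This function is proper on $\overline D_j(3)^*$ and is $\geq j$. Interpolate between the $\mu_j$ and $\psi$ by a cut-off that equals $1$ near $\overline D(2)$ and is supported in $D(3)$. The result is proper, being everywhere at least the minimum of the two functions involved. Approximate it in the strong $C^\infty$ topology and add a constant. We obtain a proper Morse function $\mu\geq0$ on $B$ with $\partial\mu/\partial s<0$ on $\overline D(2)^*$.

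Let $C$ be the set of critical points of $\mu$ and $I\subset C$ the set of local minima. Choose a locally finite family of disjoint closed coordinate balls $U_c$, centered at the points $c\in C$ and missing $\overline D(2)^*$. Define $Z$ on them as follows.
\begin{enumerate}[label={\rm(\arabic*)}]
\item If $c\notin I$, take coordinates $(u,u')$ with $\mu=\mu(c)-|u|^2+|u'|^2$, and let $Z=(u,-u')$.
\item If $i\in I$, take coordinates $x=(z,y)\in\CC\times\RR^{d-2}$ in which $U_i$ has radius $2$ and $\mu=\mu(i)+a_i|x|^2$, $a_i>0$. Let
\[
Z=\big((1-|z|^2+\sqrt{-1}\,)z,\,-y\big).
\]
\end{enumerate}
In (2) one has $\langle Z,x\rangle\leq1-|x|^2$, so $Z\mu<0$ near $\partial U_i$. By a partition of unity, extend $Z$ to $B$ so that $Z=\ds$ on $\overline D(2)^*$, and $Z\mu<0$ at every non-critical point outside the interiors of the $U_i$, $i\in I$.

The zeros of $Z$ are the points of $C$. Each $U_i$ is forward invariant, and every forward trajectory has compact closure. It either converges to a critical point, or enters some $U_i$ with $z\neq0$ and approaches the circle $C_i=\{|z|=1,\ y=0\}$. These circles are the only periodic trajectories. The other trajectories of the second kind will be called \emph{spirals}. Almost every point lies on a spiral, because the stable sets of the critical points have positive codimension. In backward time a spiral either converges to a critical point or has $\mu\to\infty$. Indeed, if it stays in $U_i$ it converges to $i$, and otherwise $\mu$ is eventually monotone along it.

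\subsection{Construction of chains}
Choose a dense sequence $b_1,b_2,\dots$ in $B$ lying on pairwise distinct spirals $O_1,O_2,\dots$. On $O_n$ mark $n$ points that precede $b_n$ and lie outside $D(2)^*$, in the following way. If $O_n$ converges backward to a critical point, take them within distance $1/n$ of that point, for a fixed distance on $B$. Otherwise take them with $\mu>n$; this is possible because a trajectory crosses a box in finite time. The set $R$ of all marked points accumulates only at points of $C$. Let $T_n\ni b_n$ be the part of $O_n$ after its last marked point.

On each circle $C_i$ consider the points $p_i=(1,0)$ and $q_i=(-1,0)$. The set
\[
S=C\cup R\cup\{p_i:i\in I\}
\]
is closed and countable, and misses $D(2)^*$.

\subsection{Construction of the twist}
Trivialize $P$ over each $U_c$ as $U_c\times W$, with $W$ acting by left translations. A partition of unity gives an invariant lift of $Z$ to $\Mp$ that equals $(Z,0)$ in these trivializations and $\ds$ on $D(2)\cap\Mp$.

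For $i\in I$, let $\mathcal A_i$ be the space of smooth maps from $U_i-\{p_i\}$ to the Lie algebra of $W$ that vanish outside the ball of center $p_i$ and radius $1/2$. With the topology of $C^\infty$ convergence on compact sets, it is a Fr\'echet space. Given $A_i\in\mathcal A_i$, replace the lift over $U_i-\{p_i\}$ by
\[
(b,w)\longmapsto\big(Z(b),\,wA_i(b)\big).
\]
This defines an invariant lift $Y$ of $Z$ over $B-\{p_i:i\in I\}$. By a \emph{lift} of an arc of a trajectory of $Z$ we mean an integral curve of $Y$ over it.

\begin{lemma}\label{lem-twist}
The $A_i$ can be chosen so that the following holds for all $n$. If a lift of $T_n$ to $P$ enters $U_i\times W'$, where $i\in I$ and $W'$ is a component of $W$, then its $\omega$-limit contains $\{q_i\}\times W'$.
\end{lemma}

\begin{proof}
Fix $i$, and $n$ such that $T_n$ enters $U_i$. Let $\tau_0<\tau_1<\cdots$ be the times at which $T_n$, inside $U_i$, has $z$ real and negative. The corresponding points tend to $q_i$. For $A\in\mathcal A_i$ solve $w'=wA$ along $T_n$ with $w(\tau_0)=e$, and put $w_k(A)=w(\tau_k)$. This is a continuous function of $A$ with values in the identity component $W^0$.

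Given $k_0$ and a non-empty open set $\mathcal U\subset W^0$, the set of those $A$ with $w_k(A)\in\mathcal U$ for some $k\geq k_0$ is open. It is also dense. Indeed, fix $A$ and a compact subset of $U_i-\{p_i\}$. For large $k$, a short piece of $T_n$ between times $\tau_{k-1}$ and $\tau_k$ is so close to $p_i$ that it misses the compact set. The arc between times $\tau_0$ and $\tau_k$ is embedded, so we can change $A$ at will along the interior of this piece, without changing it on the rest of the arc or on the compact set. Since $W^0$ is connected, $w_k$ can be given any value in this way.

Let $n$ and $k_0$ vary, and let $\mathcal U$ run through a countable base. By Baire's theorem there is $A_i$ such that, for every $n$ concerned, each point of $W^0$ is a cluster point of $(w_k(A_i))_k$. The other lifts to $P$ are left translates of this one.
\end{proof}

\subsection{The automorphisms of $X$}
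Fix such $A_i$, and put
\[
\Omega=\big(\Mp-\pi^{-1}(S)\big)\cup D(1).
\]
Extended by $\ds$ on $D(1)$, the field $Y$ is smooth and nowhere zero on $\Omega$. Let $X$ and $\Phi$ be given by Lemma \ref{lem-slow}. Then $\Omega$ is the set of non-stationary points of $\Phi$, and the trajectories in $\Omega$ are of two types:
\begin{enumerate}[label={\rm(\Roman*)}]
\item the segments $-1<s<1$ of non-principal points in $D(1)$, which converge at both ends to stationary points of $\overline D(1)$;
\item the lifts of the open arcs into which $S$ cuts the trajectories of $Z$.
\end{enumerate}
By properness, the preimage of a compact subset of $B$ is closed in $E$. So the $\omega$-limit of a trajectory of type (II) lies in $\Mp$.

The flow $\overline\Phi$ has no non-stationary periodic trajectory, since $C_i$ has been cut at $p_i$. Its trajectory through $b_1$ is $T_1$, which is disjoint from its two limit sets. This proves Proposition \ref{pro-main}(a).

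\begin{lemma}\label{lem-depth}
For $n\geq1$, the winding trajectories of depth $n$ are exactly the lifts of $T_n$.
\end{lemma}

\begin{proof}
A trajectory of type (I), or one whose projection converges forward to a point of $S$, is not winding. So a winding trajectory is a lift of some $T_n$ or of a spiral without marked points. The lifts of $T_n$ are winding by Lemma \ref{lem-twist} and $G$-invariance.

Each point of $R$ is isolated in $S$, and $Y$ is smooth and non-zero over it. Hence every point over it is a rivet, whose incoming trajectory is a lift of the preceding arc. It only remains to prove the following: if $\gamma$ is a lift of the initial arc of a spiral (of the whole spiral, if it has no marked points), then $\gamma$ does not converge backward to a rivet. Suppose that it converges backward to $q\in E$.

If $q\in\Mp$, then $c=\pi(q)$ is a zero of $Z$. The trajectories of $Z$ converging forward to $c$ are, near $c$, the rays of a linear subspace. So there are none or at least two. They miss $S$, and each has a lift converging to $q$, because $Y=(Z,0)$ near $c$ in the trivialization. Thus $q$ is not a rivet.

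If $q\notin\Mp$ were a rivet, its incoming trajectory would be of type (I), so that $q\in\overline D(1)\subset D(2)$. On $D(2)$ the field $X$ is a multiple of $\ds$. Then $\gamma$ would meet the $s$-segment through $q$, which has no principal points, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro-main}(b)]
After composing $f$ with an element of $G$, we may assume $P'=P$. For $a=(gH,t)\in G/H\times\RR$ let
\[
P_a=\{x\in P\cap\Omega: f(x)=g\,\Phi_t(x)\}.
\]
These sets are closed in $P\cap\Omega$. They are pairwise disjoint. Indeed, if $g\Phi_t(x)=g'\Phi_{t'}(x)$, then $t=t'$ because the trajectory of $\pi(x)$ is not periodic, and then $gH=g'H$. This also gives the uniqueness of $t$.

Let $x\in P$ lie over $b_n$, and let $\gamma$ be its trajectory. By Lemma \ref{lem-depth}, $f(\gamma)$ is a lift of $T_n$. As $G$ is transitive on $\pi^{-1}(b_n)$, we get $f(x)=g\Phi_t(x)$ for some $(g,t)$. Then $f=g\circ\Phi_t$ on $\gamma$ and on its closure, so $\overline\gamma\cap\Omega\subset P_a$ for some $a$. By Lemma \ref{lem-twist} and disjointness, \emph{$a$ depends only on the set $U_i\times W'$ that $\gamma$ enters}.

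Next let $K\subset P\cap\Omega$ be compact, with $\mu\circ\pi\leq\lambda$ on $K$. We claim that the trajectories issuing from the points of $K$ over the $b_n$ enter only finitely many of the sets $U_i\times W'$. Give $P$ a complete $W$-invariant metric. Near $c\in C-I$, putting $r^2=|u|^2+|u'|^2$, we have
\[
|Y|=O(r),\qquad -Z\mu=2r^2,\qquad |\mu-\mu(c)|\leq r^2.
\]
Hence, over the compact set obtained from $\{\mu\leq\lambda\}$ by removing the interiors of the $U_i$, $i\in I$, we have, away from $C$,
\[
|Y|\leq\text{const}\cdot(-Z\mu)\Big(1+\sum_{c\in C,\ \mu(c)\leq\lambda}|\mu-\mu(c)|^{-1/2}\Big).
\]
The last factor is an integrable function of $\mu\in[0,\lambda]$. So the trajectories in question have uniformly bounded length until they first lie over some $U_i$, and until then they stay in a fixed compact subset of $P$. The sets $U_i\times W'$ form a locally finite family of disjoint forward invariant sets, and the claim follows.

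The points over the $b_n$ are dense in $P$. By the claim, every point of $P\cap\Omega$ has a neighborhood in which finitely many $P_a$ cover a dense set; being closed, they cover the neighborhood. So the $P_a$ form a partition of $P\cap\Omega$ into open sets. But $P\cap\Omega=P-\pi^{-1}(S)$ is connected and dense in $P$, because $\pi^{-1}(S)\cap P$ is a closed countable union of submanifolds of codimension $d\geq2$. Hence $P\cap\Omega=P_a$ for one $a$, and (b) follows by continuity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro-main}(c)]
Let $y$ be the common point. If $y$ is principal, then $P'=P''$. Otherwise its stratum contains the central orbit of some box $D_j(1)$. In any tube $G\times_KV$, the constant fields given by $V^K$, multiplied by invariant cut-offs, move the central orbit to all nearby orbits of its stratum. Strata are connected, so a composition of invariant flows carries $y$ to the central orbit of $D_j(1)$. These flows preserve every sheet, so we may assume that $y$ lies on that orbit.

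By continuity, $g'\Phi_{t(P')}(y)=f(y)=g''\Phi_{t(P'')}(y)$ for some $g',g''\in G$. The trajectory of $y$ stays in $D_j(1)$, and the invariant function $s$ is strictly increasing along it. Therefore $t(P')=t(P'')$.
\end{proof}

\begin{theorem}\label{th-free}
If the action on $M$ has a free point, then $\Phi$ determines $G$ as a group of homeomorphisms of $E$.
\end{theorem}

\begin{proof}
Let $f\in\Aut_0(\Phi)$. By Proposition \ref{pro-main}(c) and Lemma \ref{lem-wall}, $t(P')$ has the same value $t$ on all sheets. By Lemma \ref{lem-wall} again, $f\circ\Phi_{-t}$ equals an element of $G$ on $M$, hence on $E$. If $g\circ\Phi_t$ is the identity, then $t=0$ by Proposition \ref{pro-main}(a), and so $g=e$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mainco}]
The fundamental group of $B=\CC-\mathbb Z$ is free of countably infinite rank. So it has a homomorphism to $G$ whose image meets every component. The associated flat principal $G$-bundle over $B$ has connected total space, and Theorem \ref{th-free} applies to it.
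\end{proof}

\section{The general case}\label{sec-4}

Now $E=M$. Let $M'$ be the open set of points whose orbit is not isolated. Put
\[
\Theta=\{g\in G:\ \overline P\cap g\overline P\cap M'\neq\emptyset\},
\]
and let $L$ be the closure of the subgroup generated by $\Theta$.

\begin{proposition}\label{pro-L1}
If $L=G$, the field $X$ of Proposition \ref{pro-main} satisfies $\Aut_0(X)=\hG\times\RR$, the second factor being the flow.
\end{proposition}

\begin{proof}
Let $f\in\Aut_0(X)$ and $\theta(g)=t(gP)$. For $x\in P$ over $b_1$ we have $\pi f(gx)=\overline\Phi_{\theta(g)}(b_1)$, so $\theta$ is continuous by Proposition \ref{pro-main}(a). By part (c), $\theta(gh)=\theta(g)$ for $h\in\Theta$, hence for $h\in L$. Thus $\theta$ is a constant $t$, and $f\circ\Phi_{-t}\in\hG$ by Lemma \ref{lem-hat}. Conversely $\hG\subset\Aut_0(X)$ by definition. Finally $\Phi_t\notin\hG$ for $t\neq0$, because $\hG$ preserves the orbit over $b_1$.
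\end{proof}

\begin{proposition}\label{pro-L2}
If $L\neq G$, then $\hG$ contains a diffeomorphism that is not in $G$.
\end{proposition}

\begin{proof}
Define $p\colon M'\to G/L$ by $p(y)=gL$ if $y\in g\overline P$. By the definition of $L$, this map is well defined. It is equivariant and constant on each sheet.

We claim that $p$ is constant on any slice $V$ at a point $y\in M'$. If $v\in V$ is principal, the open ray through $v$ lies in a sheet adherent to $y$, so $p(v)=p(y)$. For arbitrary $v\in V$, a small disc in $V$ normal to $G_yv$ at $v$ is a slice at $v$. It contains a principal point $v'$, and the same argument gives $p(v)=p(v')=p(y)$. This proves the claim, and shows that $p$ is smooth.

Let $G\times_KV$ be a tube about an isolated orbit. On $V-\{0\}\subset M'$ the map $p$ is smooth, and its differential vanishes on the normal spaces of the $K$-orbits. These orbits have codimension $\geq d\geq2$. By Lemma \ref{lem-rep}, $p$ is constant on $V-\{0\}$. So $p$ extends to a smooth equivariant map $M\to G/L$.

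It follows that $G/L$ is connected, and so has positive dimension. Take a smooth local section $\sigma\colon U\to G$ of $G\to G/L$, and a non-trivial diffeomorphism $h$ of $U$ supported in a small compact ball. Put
\[
f(x)=\sigma(h(p(x)))\,\sigma(p(x))^{-1}x\quad\text{if }p(x)\in U,
\]
and $f(x)=x$ elsewhere. Then $f$ is a diffeomorphism covering $h$, with inverse constructed from $h^{-1}$. It belongs to $\hG$ by Lemma \ref{lem-hat}. It is the identity on a non-empty open set but not everywhere, so $f\notin G$.
\end{proof}

The next lemma holds in any cohomogeneity.

\begin{lemma}\label{lem-Polish}
If a vector field $X$ determines $G$, then every continuous flow commuting with that of $X$ is generated by $\xi_M+cX$, for some $\xi$ in the Lie algebra of $G$ and some $c\in\RR$.
\end{lemma}

\begin{proof}
With the compact-open topology $\Homeo(M)$ is a Polish group, and so is its closed subgroup $\Aut_0(X)$. By the open mapping theorem for Polish groups, the continuous isomorphism $G\times\RR\to\Aut_0(X)$ is a homeomorphism. So the given flow is a continuous one-parameter subgroup of $G\times\RR$.
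\end{proof}

\begin{proof}[Proof of Theorem \ref{mainth}]
If $\hG=G$, then $L=G$ by Proposition \ref{pro-L2}, and $X$ determines $G$ by Proposition \ref{pro-L1}. If there is a free point, then $\hG=G$ by Lemmas \ref{lem-hat} and \ref{lem-wall}.

Conversely, let some vector field $X$, with flow $\Phi$, determine $G$. By Lemma \ref{lem-Polish}, the complete vector fields commuting with $X$ span a finite-dimensional space. In particular the zero set of $X$ has empty interior. Suppose $\hG\neq G$. Since $G\subset\hG\subset\Aut_0(X)$, we have $\Phi_t\in\hG$ for some $t\neq0$. By Lemma \ref{lem-hat} the induced flow on $B$ is $t$-periodic, so it is a circle action. As $d\geq2$, averaging gives infinitely many non-zero first integrals $u_k$ on $B$ with disjoint compact supports. The fields $(u_k\circ\pi)X$, extended by zero, are complete, commute with $X$ and are linearly independent, a contradiction.
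\end{proof}

\begin{remark}
The same proof, with the Polish group $\Diff(M)$ in Lemma \ref{lem-Polish}, settles the smooth problem in cohomogeneity $\geq2$: a single vector field determines $G$ among diffeomorphisms if and only if $\hG\cap\Diff(M)=G$.
\end{remark}

\section{Actions on topological manifolds}\label{sec-5}

Let $G$, $E$ and $\Lambda$ be as in Theorem \ref{topth}. By Newman's theorem \cite{Ne}, a non-trivial periodic homeomorphism of $E$ has a nowhere dense fixed set. So the set $E_0\subset\Lambda$ of free points is open and dense.

\begin{proof}[Proof of Theorem \ref{topth}(a)]
By Theorem \ref{th-free}, it suffices to find a connected, dense, invariant open set $M\subset E$ with a smooth structure for which $G$ acts smoothly.

Let $\Lambda'\subset\Lambda$ consist of the free points and the wall points, that is, those where the isotropy group is generated by a linear reflection. It is open, and it is connected because $\Lambda-\Lambda'$ is locally a finite union of subspaces of codimension $\geq2$. Hence $Q=\Lambda'/G$ is a connected manifold with boundary. Its interior is $B=E_0/G$, which is therefore connected.

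For each component of $\partial Q$ choose a closed half-ball centered on it, coming from a linear chart. Take these half-balls disjoint and locally finite in $Q$, and let $K_0$ be the intersection of their union with $B$. Choose a countable dense set $\Gamma\subset B$ and a countable base of open cells of $B$. For each cell, and each pair of distinct points of $\Gamma$ in it, choose an arc joining them in the cell. By Lemma \ref{lem-smooth}, some open set $O\subset B$ containing $K_0$ and all these arcs has a smooth structure that agrees with the linear charts on the interior of $K_0$.

Let $M$ be the preimage in $\Lambda'$ of the union of $O$ and the open half-balls. It is open, invariant and dense. The covering of $O$ and the translates of the linear charts give it a smooth structure preserved by $G$.

It remains to see that $M$ is connected. A path in $B$ with ends in $\Gamma$ is homotopic, with fixed ends, to a succession of chosen arcs, and every point of $O$ can be joined to $\Gamma$ within $O$. So $M$ meets each component of $E_0$ in a non-empty connected set. Each component of $\Lambda'-E_0$ covers a component of $\partial Q$, and therefore meets $M$. The pair of components of $E_0$ adherent to a wall point is locally constant along $\Lambda'-E_0$. Since $\Lambda'$ is connected, so is $M$.

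For the last assertion of (a), note that $E-E_0$ is the locally finite union of the fixed sets of the elements of prime order. By Smith theory \cite{Bo,Br}, the fixed set of a homeomorphism of prime order $p$ is a cohomology manifold mod $p$, and it has codimension $\geq2$ except where $p=2$ and the local orientation is reversed. Under our hypothesis, then, none of these sets separates any connected open set. So $E_0$ is connected, and so is $\Lambda\supset E_0$.
\end{proof}

\begin{lemma}\label{lem-nec}
If a continuous flow $\Phi$ determines $G$, then its set $\Omega$ of non-stationary points is dense and connected.
\end{lemma}

\begin{proof}
Suppose that $\Phi$ is stationary on an open ball. A non-trivial homeomorphism supported in a smaller ball commutes with $\Phi$. If it were $g\circ\Phi_t$, it would equal $g$ on the larger ball. Then $g$ would fix an open set, so $g=e$, which is absurd.

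Suppose that $\Omega$ is disconnected. Take a component $\Omega_1$ and points $x_1\in\Omega_1$, $x_2\in\Omega-\Omega_1$. The boundary of $\Omega_1$ is stationary, so the map equal to $\Phi_t$ on $\Omega_1$ and to the identity elsewhere is an automorphism of $\Phi$. Write it as $g\circ\Phi_\tau$. Then $\Phi_\tau(x_2)\in Gx_2$ and $\Phi_{\tau-t}(x_1)\in Gx_1$. As $G$ is countable and $x_1,x_2$ are not stationary, there are only countably many possibilities for $\tau$ and for $\tau-t$. But $t$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{topth}(b)]
Finite groups of homeomorphisms of surfaces are locally linear (Ker\'ekj\'art\'o's theorem, see \cite{Ko}). So assume $m=3$. By Lemma \ref{lem-nec} it suffices to prove $\Omega\subset\Lambda$.

Let $x\in\Omega$ and $K=G_x$. We use Whitney's construction of local sections \cite{Wh}. Choose $a>0$ and a $K$-invariant continuous function $h$ with $h(\Phi_a(x))>h(x)$. The function $\theta(y)=\int_0^ah(\Phi_t(y))\,dt$ is $K$-invariant, and its derivative along the flow, $h(\Phi_a(y))-h(y)$, is positive near $x$. Let $\Sigma$ be a small $K$-invariant open neighborhood of $x$ in its level set. Then the flow maps $\Sigma\times(-\varepsilon,\varepsilon)$ homeomorphically and $K$-equivariantly onto an open neighborhood of $x$. As a factor of a $3$-manifold, $\Sigma$ is a generalized $2$-manifold, hence a surface \cite{Wi}. The action of $K$ on $\Sigma$ is locally linear, and therefore $x\in\Lambda$.
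\end{proof}

Part (c) of Theorem \ref{topth} is proved in Examples \ref{ex-three} and \ref{ex-high}.

\section{Examples}\label{sec-6}

\begin{example}
Let $O(n)$ act diagonally on $(\RR^n)^k$, with $2\leq k<n$. There is no free point, and $d=k(k+1)/2$. A sheet consists of the bases of a given oriented $k$-dimensional subspace $U$. Let $f\in\hG$. On the closures of the two sheets of $U$ it is given by two orthogonal maps. They agree on $U$, since both closures contain all the points $(v,0,\dots,0)$, $v\in U$. Hence $f$ is the diagonal action of a map $\RR^n\to\RR^n$ that is linear and isometric on every plane, and so is orthogonal. Thus $O(n)$ is determined by a vector field.

If $k\leq n-2$, then $SO(n)$ has the same sheets, and $\widehat{SO(n)}=O(n)$. So $SO(n)$ is determined by no vector field.
\end{example}

\begin{example}\label{ex-one}
Let $G=\TT^n$, $n\geq1$, act by translations on $\TT^n\times\RR$, with coordinates $(\theta,x)$. There is only one sheet, so $\hG=G$, and by \cite{TV2} a vector field determines $G$ among diffeomorphisms. Yet none does so among homeomorphisms.

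Indeed, suppose that $X=\eta(x)+\zeta(x)\partial/\partial x$ determines $G$, where $\eta(x)$ is tangent to the torus. If $\zeta$ has no zero, then $X$ is conjugate to $\partial/\partial x$, which commutes with all the fields $u(\theta)\partial/\partial x$, against Lemma \ref{lem-Polish}. Let $\zeta(x_0)=0$. The field equal to $X-\eta(x_0)$ for $x\geq x_0$ and to $0$ for $x\leq x_0$ generates a continuous flow commuting with that of $X$. So it equals $\xi_M+cX$. If $c\neq0$, then $X$ is constant and tangent to the tori for $x\leq x_0$. If $c=0$, the same holds for $x\geq x_0$. In both cases $X$ commutes with $u(x)\partial/\partial\theta_1$ for every $u$ supported in an open half-line, again against Lemma \ref{lem-Polish}.
\end{example}

The involutions below are obtained by iterating classical constructions of wild topology.

\begin{example}\label{ex-three}
Bing's involution of $S^3$ \cite{Bi} fixes a horned sphere and exchanges its two complementary domains, which are not simply connected. It is locally linear outside a Cantor set. Removing a small open linear ball centered at a fixed point leaves, by the generalized Schoenflies theorem, a closed ball $\Delta$ with an involution that is a linear reflection on a collar of $\partial\Delta$.

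Let $\tau_0$ be a linear reflection of $S^3$, and $a$ a point not fixed by it. Given $\tau_k$, choose finitely many disjoint closed linear balls of diameter $<2^{-k}$, centered at locally linear fixed points, whose centers are $2^{-k}$-dense in $\Fix\tau_k$. Replace the involution on each of them by a copy of that of $\Delta$, obtaining $\tau_{k+1}$. In each new ball choose a loop that is essential in $S^3-\Fix\tau_{k+1}$, and let all later balls avoid it. Let all the balls avoid $a$. By van Kampen's theorem, each replacement adds a free factor to the fundamental group of either side of the fixed set. So the chosen loops exist and remain essential at all later stages. Moreover every $\Fix\tau_k$ separates $a$ from $\tau_0(a)$.

The $\tau_k$ converge uniformly to an orientation-reversing involution $\tau$. A compact set that misses $\Fix\tau$ also misses $\Fix\tau_k$ for large $k$. Hence $\Fix\tau$ separates $a$ from $\tau_0(a)$, and all the chosen loops are essential in $S^3-\Fix\tau$.

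A point $x\in\Fix\tau$ either lies in infinitely many of the balls or is fixed by $\tau_k$ for all large $k$. In both cases every neighborhood of $x$ contains one of the balls, and hence an essential loop. This cannot happen at a locally linear fixed point of an orientation-reversing involution of a $3$-manifold. So $\Lambda=S^3-\Fix\tau$ is disconnected, and by Theorem \ref{topth}(b) no flow determines $\{e,\tau\}$.
\end{example}

\begin{example}\label{ex-high}
Let $m\geq4$ and $n=m-1$. There are arcs in $S^n$ whose complement is not simply connected \cite{FA,Bl}, and every non-empty open set contains arbitrarily small ones. We choose disjoint arcs $\alpha_1,\alpha_2,\dots$ of this kind, with diameters tending to zero and with dense union. Let $F$ be the compact metrizable space obtained by collapsing each of them to a point. First we show that the arcs can be chosen so that $F\times S^1\cong S^n\times S^1$.

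Suppose $\alpha_1,\dots,\alpha_k$ have been chosen, and let $F_k$ be obtained by collapsing these. Since $(\RR^n/\alpha)\times\RR\cong\RR^{n+1}$ for every arc $\alpha$ \cite{AC}, the space $F_k\times S^1$ is a manifold. The map $S^n\times S^1\to F_k\times S^1$ is cell-like, hence a uniform limit of homeomorphisms \cite{Si,Qu}. By Bing's shrinking criterion \cite[\S5]{Da}, there is a homeomorphism $h_k$ of $S^n\times S^1$ such that:
\begin{enumerate}[label={\rm(\arabic*)}]
\item $\diam h_k(\alpha_j\times\{s\})<1/k$ for all $j\leq k$ and all $s$;
\item for every $x$, both $x$ and $h_k(x)$ lie within $1/k$ of a single fibre of that map.
\end{enumerate}
Take all later arcs so small that (1) also holds for $j>k$. Then the $h_k$ satisfy the shrinking criterion for $S^n\times S^1\to F\times S^1$, so the two spaces are homeomorphic.

In particular $F$ is an ANR. For $y\in F$, the complement in $S^n$ of the preimage of $y$ maps to $F-\{y\}$ by a proper cell-like map of ANRs, which is a homotopy equivalence \cite{La}. So $F-\{y\}$ fails to be simply connected exactly when $y$ is one of the collapsed arcs. These points form a countable dense set, which is invariant under $\Homeo(F)$. Trajectories being connected, every continuous flow on $F$ fixes this set pointwise, and is therefore trivial.

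Now consider the involution $(y,s)\mapsto(y,\bar s)$ of the manifold $F\times S^1$. An invariant flow preserves the fixed set $F\times\{\pm1\}$, and so is stationary on it. This set separates the manifold. By Lemma \ref{lem-nec}, no flow determines the involution.
\end{example}

\section{Appendix}\label{sec-A}

The first lemma is a linear case of Wilking's theorem on dual foliations \cite{Wk}. We give a direct proof.

\begin{lemma}\label{lem-rep}
Let a compact Lie group $K$ act orthogonally on $V$, with all orbits of codimension $\geq2$. Let $p$ be a smooth map from $V-\{0\}$ to a manifold, such that $dp_v$ vanishes on the normal space $\nu_v$ of $Kv$ for every $v\neq0$. Then $p$ is constant.
\end{lemma}

\begin{proof}
The Lie algebra of $K$ acts by skew-symmetric maps, so $v\in\nu_v$, and $w\in\nu_v$ implies $v\in\nu_w$. Take $w\in\nu_v$ linearly independent of $v$. The lines $\lambda\mapsto v+\lambda w$ and $\kappa\mapsto\kappa v+w$ avoid the origin and are normal to every orbit they meet. So $p$ is constant on both. They meet at $v+w$, whence
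\[
p(v)=p(\kappa v+w)\qquad\text{for all }\kappa\in\RR.
\]
Let $\xi$ be an eigenvector, with eigenvalue $\kappa$, of the shape operator of $Kv$ in the direction $w$. Take a curve $v(\tau)$ in $Kv$ with $v(0)=v$ and $v'(0)=\xi$, and transport $w$ along it by the normal connection. Then $w'(0)=-\kappa\xi$. Differentiating $p(v(\tau))=p(\kappa v(\tau)+w(\tau))$ at $\tau=0$ gives $dp_v(\xi)=0$. The eigenvectors span $T_v(Kv)$, so $dp=0$ on the connected set $V-\{0\}$.
\end{proof}

For the second lemma we use the disc theorem, a consequence of the stable homeomorphism theorem \cite{BG,Ki,Qu}: if $\iota,\iota'$ are open embeddings of $\RR^m$ in a connected open set $U\subset\RR^m$ with the same orientation, then a compactly supported homeomorphism $h$ of $U$ satisfies $h\circ\iota=\iota'$ on the unit ball. Applied to charts, it shows that a smooth structure can be made to agree with a second one near a given point, by a homeomorphism supported in an arbitrarily small neighborhood of that point.

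\begin{lemma}\label{lem-smooth}
Let $K_0$ be a closed subset of a topological manifold $B$, with a smooth structure on a neighborhood of it. Let $\beta_1,\beta_2,\dots$ be arcs in $B$, each contained in an open cell. Then some open set containing $K_0$ and all the arcs has a smooth structure that agrees with the given one on the interior of $K_0$.
\end{lemma}

\begin{proof}
Suppose that a closed set $K_n$ has an open neighborhood $O_n$ with a smooth structure $\sigma_n$. Let $\beta=\beta_{n+1}\colon[0,1]\to A$, where $A$ is an open cell. Choose a finite union $J$ of closed intervals that is a neighborhood of $\beta^{-1}(K_n)$ in $[0,1]$ and has $\beta(J)\subset O_n$. Put $K'=K_n\cup\beta(J)$, and let $\beta'$ be the closure of $\beta([0,1]-J)$. Then $K'\cap\beta'$ is finite.

By the disc theorem, $A$ has a smooth structure that agrees with $\sigma_n$ on an open set $U$ with $K'\cap\beta'\subset U\subset A\cap O_n$. The closed sets $K'-U$ and $\beta'-U$ have disjoint open neighborhoods $O'\subset O_n$ and $O''\subset A$. The structures on $O'\cup U$ and $O''\cup U$ agree on their intersection, which is $U$. So they define a smooth structure $\sigma_{n+1}$ on $O_{n+1}=O'\cup U\cup O''$, equal to $\sigma_n$ near $K_n$. Let $K_{n+1}\subset O_{n+1}$ be a closed neighborhood of $K_n\cup\beta([0,1])$ in $B$.

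The union of the interiors of the $K_n$ is the required open set.
\end{proof}

\end{document}
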